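\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb}
\usepackage[margin=30mm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}

\title{\textbf{Clustered Edge-Colouring at the Critical Degree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{clustering} of an edge-coloured graph is the order of its largest monochromatic component. For $n$-vertex graphs with maximum degree $\Delta$ and for $c\geq2$ colours, it is known that constant clustering is achievable if $\Delta<2c$, and that linear clustering may be needed if $\Delta>2c$. We settle the remaining case: every $n$-vertex graph with maximum degree $2c$ has a $c$-edge-colouring with clustering $O(\log n)$, which is best possible for each fixed $c$. The case $c=2$ solves a problem of Linial, Matou\v{s}ek, Sheffet and Tardos from 2008. We deduce that every $n$-vertex line graph with maximum degree $6$ has a vertex $2$-colouring with clustering $O(\log n)$.
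\end{abstract}

\section{Introduction}

A \emph{$c$-edge-colouring} of a graph gives each edge one of $c$ colours, with no restriction on incident edges. A \emph{monochromatic component} is a component of the subgraph formed by the edges of one colour. The \emph{clustering} of the colouring is the largest number of vertices in such a component. The same terms apply to vertex colourings, using induced subgraphs. If $G$ has bounded degree, then an edge-colouring of $G$ and the corresponding vertex colouring of its line graph have the same clustering up to a constant factor. Wood~\cite{Wood} surveys the area.

We study graphs of bounded degree at the point where constant clustering ceases to be possible. Haxell, Szab\'o and Tardos~\cite{HST} proved that graphs with maximum degree $5$ have vertex $2$-colourings with constant clustering. Linial, Matou\v{s}ek, Sheffet and Tardos~\cite{LMST} constructed line graphs with maximum degree $7$ that need linear clustering. The first open problem in their paper asks what happens for maximum degree $6$. The second asks the same question for line graphs of $4$-regular graphs:
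\begin{quote}
What clustering can be guaranteed in a $2$-edge-colouring of an $n$-vertex $4$-regular graph?
\end{quote}
Alon, Ding, Oporowski and Vertigan~\cite{ADOV} observed that graphs of large girth need large clustering, which gives the lower bound $\Omega(\log n)$. Anastos and Bal~\cite{AB} showed that a \emph{random} $2c$-regular graph has, with high probability, a $c$-edge-colouring with clustering $o(n)$. We know of no earlier sublinear bound that holds for all $4$-regular graphs.

This paper solves the second problem. Our proof bears some resemblance to the work of Campbell, Gollin, Hendrey, Lesgourgues, Mohar, Tamitegama, Tan and Wood~\cite{CGH} on strong products. They obtain clustering bounds that depend on $n$ by cutting a graph into small pieces with a separator, and by lifting a colouring of one factor along the projection. Both steps have analogues here. However, a $4$-regular graph may be an expander, so we cannot ask for a small separator. Ours contains half of the edges, and what makes it useful is that it can be oriented with out-degree one and polynomial growth.

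\subsection{Main results}

We begin with two colours. In each theorem below the upper bound is new, and the lower bound comes from the girth argument in~\cite{ADOV}.

\begin{thm}\label{Two}
Every $n$-vertex graph with maximum degree at most $4$ has a $2$-edge-colouring with clustering $O(\log n)$. Furthermore, there are infinitely many $4$-regular graphs $G$ for which every $2$-edge-colouring has clustering $\Omega(\log|V(G)|)$.
\end{thm}

The answer is the same for any larger number of colours.

\begin{thm}\label{Many}
For every integer $c\geq2$, every $n$-vertex graph with maximum degree at most $2c$ has a $c$-edge-colouring with clustering $O(\log n)$, where the implied constant is absolute. Furthermore, for fixed $c$, there are infinitely many $2c$-regular graphs $G$ for which every $c$-edge-colouring has clustering $\Omega(\log|V(G)|)$.
\end{thm}

A line graph with maximum degree $6$ may come from a graph with maximum degree as large as $7$. Our last result covers this case too, so it solves the first problem of~\cite{LMST} for all line graphs.

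\begin{thm}\label{Line}
Every $n$-vertex graph with maximum degree at most $6$ that is the line graph of a simple graph has a vertex $2$-colouring with clustering $O(\log n)$. Furthermore, this order of magnitude is best possible.
\end{thm}

\subsection{Summary}

Section~\ref{Tools} collects the tools. The upper bound in Theorem~\ref{Two} is proved in Section~\ref{TwoColours}, which is the core of the paper. Section~\ref{Arbitrary} extends it to $c$ colours and proves the lower bounds. Section~\ref{Six} proves Theorem~\ref{Line} and discusses other graphs with maximum degree $6$. We do not optimise constants.

As Table~\ref{Tab} shows, the order of the optimal clustering is now known for every fixed $c\geq2$ and $\Delta$.

\begin{table}[ht]
\caption{Worst-case optimal clustering in $c$-edge-colourings of $n$-vertex graphs with maximum degree $\Delta$, for fixed $c\geq 2$ and $\Delta$.}\label{Tab}
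\centering
\begin{tabular}{l|c|c|c}
\hline
& $\Delta\leq 2c-1$ & $\Delta=2c$ & $\Delta\geq 2c+1$\\
\hline
clustering & $\Theta(1)$ & $\Theta(\log n)$ & $\Theta(n)$\\
reference & \cite{ADOV} & Theorem~\ref{Many} & \cite{LMST,AB}\\
\hline
\end{tabular}
\end{table}

We do not solve the first problem of~\cite{LMST} for arbitrary graphs. We expect the following answer.

\begin{conj}\label{Conj}
Every $n$-vertex graph with maximum degree $6$ has a vertex $2$-colouring with clustering $O(\sqrt n)$.
\end{conj}

\section{Definitions and tools}\label{Tools}

Graphs are finite and loopless. Parallel edges are allowed, and two of them form a cycle of length $2$. Logarithms are to base $2$. Distance and degree in an oriented graph refer to the underlying graph. The vertices of a path are distinct, and its length is its number of edges.

Our first tool is a consequence of the Erd\H{o}s--P\'osa Theorem~\cite{EP}. That theorem says that a graph without $k$ vertex-disjoint cycles can be turned into a forest by deleting $O(k\log k)$ vertices.

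\begin{lem}\label{Cycles}
There is a constant $s_0$ such that every graph $F$ with maximum degree at most $4$ and with $s:=|E(F)|-|V(F)|\geq s_0$ contains at least $s^{2/3}$ vertex-disjoint cycles.
\end{lem}

\begin{proof}
Deleting a vertex decreases $|E(F)|-|V(F)|$ by at most $3$, and this quantity is not positive for a forest. So if $F$ does not have $k$ vertex-disjoint cycles, then $s=O(k\log k)$.
\end{proof}

We need three more results from the literature. A \emph{sunflower} is a family of distinct sets in which every two members have the same intersection, called the \emph{kernel}.

\begin{lem}[Sunflower Lemma~\cite{ER}]\label{Sunflower}
Every family of more than $w!\,(r-1)^w$ distinct sets of size $w$ contains a sunflower with $r$ members.
\end{lem}

\begin{lem}[Local Lemma; see~\cite{AS}]\label{LLL}
Consider finitely many events, each with probability at most $p$, and each determined by a subset of a family of independent random variables. If each event shares variables with at most $D$ others and $ep(D+1)\leq1$, then with positive probability none of them occurs.
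\end{lem}

\begin{lem}[\cite{Haxell,HST}]\label{Transversal}
Let $F$ be a graph with maximum degree at most $\Delta\geq 1$, and let $V_1,\dots,V_q$ partition $V(F)$. If $|V_i|\geq2\Delta$ for all $i$, then some independent set contains one vertex of each $V_i$. If $\Delta=2$ and $|V_i|\geq3$ for all $i$, then some set containing one vertex of each $V_i$ induces components with at most two vertices.
\end{lem}

The next lemma says that a graph of large girth is nearly a forest. It uses the standard method of repeatedly deleting leaves and long paths of degree-$2$ vertices.

\begin{lem}\label{Forest}
Let $n\geq2$, and let $F$ be a graph with at most $n$ vertices and no cycle of length at most $240\log n$. Then $F$ has a spanning forest $T$ such that, on each path in $F$, any two edges outside $T$ have at least $60$ edges between them.
\end{lem}

\begin{proof}
We use induction on $|V(F)|$; the empty graph is trivial. If a vertex $v$ has degree at most $1$, then apply induction to $F-v$, and add $v$ and any edge at $v$ to the forest.

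Now suppose that $F$ has minimum degree at least $2$. We claim that $F$ has a path $w_0w_1\dots w_{121}$ whose internal vertices have degree $2$ in $F$. Otherwise no component of $F$ is a cycle. Suppressing the degree-$2$ vertices then gives a graph with minimum degree at least $3$, in which each edge represents at most $120$ edges of $F$. This graph has a cycle of length at most $2\log n$ by the Moore bound, which contradicts the girth of $F$.

Apply induction to $F':=F-\{w_1,\dots,w_{120}\}$, and add to the forest every edge of the path except $w_{60}w_{61}$. Call the result $T$. Consider two edges outside $T$ on a path of $F$, with only edges of $T$ between them. If neither is $w_{60}w_{61}$, then the subpath from one to the other lies in $F'$, and induction applies. Otherwise $w_0\dots w_{60}$ or $w_{61}\dots w_{121}$ lies between them.
\end{proof}

Our last tool converts an estimate for single paths into a tail bound. The moment computation is in the spirit of the tree-graph inequalities of Aizenman and Newman~\cite{AN}.

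\begin{lem}\label{Moments}
Let $G$ be an oriented graph with maximum degree at most $4$, whose vertices carry independent random variables. Some edges are declared \emph{open}, and the state of each edge is determined by the variables at its tail and at the neighbours of its tail. Let $a,r,d\geq1$. Suppose that for every vertex $y$ and every integer $0\leq t\leq d$, the expected number of open directed paths of length $t$ ending at $y$ is at most $ae^{-2t/r}$.

Let $B\subseteq V(G)$, and let $N$ be the number of vertices with an open directed path of length at most $d$ to $B$. Then for every positive integer $k\geq|B|$,
\[\Pr(N\geq72ar^2k)\leq2^{-k}.\]
\end{lem}

\begin{proof}
Consider a sequence $Q_1,\dots,Q_k$ of directed paths of length at most $d$, where length $0$ is allowed. Let $B_i$ consist of $B$ and all vertices within distance $2$ of $Q_1\cup\dots\cup Q_{i-1}$. Call the sequence \emph{admissible} if, for each $i$, the path $Q_i$ meets $B_i$ exactly in its last vertex. In that case the events that $Q_1,\dots,Q_k$ are open depend on disjoint sets of variables, so they are independent.

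Let $v_1,\dots,v_k$ be vertices counted by $N$, possibly with repetitions. For $i=1,\dots,k$ in turn, follow an open path of length at most $d$ from $v_i$ to $B$, and stop at its first vertex in $B_i$. This gives an admissible sequence of open paths starting at $v_1,\dots,v_k$. So there are at least $N^k$ such sequences.

Fix the lengths $t_1,\dots,t_k$ of the paths, and let $S$ be their sum. A ball of radius $2$ has at most $17$ vertices, so $|B_i|\leq18(k+S)$. Sum over $Q_k$, then over $Q_{k-1}$, and so on. The expected number of admissible sequences of open paths with these lengths is at most
\[(18a)^k(k+S)^ke^{-2S/r}\leq(18ark)^k\Bigl(1+\frac{S}{rk}\Bigr)^ke^{-2S/r}\leq(18ark)^ke^{-S/r}.\]
Since $\sum_{t\geq0}e^{-t/r}\leq2r$, summing over the lengths gives $\mathbb{E}N^k\leq(36ar^2k)^k$. Now apply Markov's inequality to $N^k$.
\end{proof}

\section{Two colours}\label{TwoColours}

This section proves the upper bound in Theorem~\ref{Two}. Given a graph with maximum degree at most $4$, take two copies and join each vertex $v$ to its twin by $4-\deg(v)$ parallel edges. The result is $4$-regular, so it suffices to prove the following.

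\begin{thm}\label{Regular}
There is a constant $\kappa$ such that every $n$-vertex $4$-regular graph $G$ has a $2$-edge-colouring with clustering at most $\kappa\log n$.
\end{thm}

Throughout the section we fix $G$ and assume that $n$ exceeds a suitable absolute constant. Smaller graphs are handled by increasing $\kappa$.

\medskip\noindent\textbf{Proof overview:} We pack as many short cycles as possible, and orient $G$ so that each vertex has two out-edges. One of these is called heavy and the other light. Heavy edges lead quickly to the packed cycles, and so they split $V(G)$ into parts of size $O(\log n)$. The light edges form the separator, and have polynomial growth (Lemma~\ref{Partition}). We then $2$-colour the parts at random. A heavy edge takes the colour of the part containing its tail, and a light edge takes the opposite colour. A monochromatic component therefore consists of at most one part, together with light paths along which the colour of the parts does not change. Since the packing is maximum, light paths rarely linger in a few parts (Lemma~\ref{Spread}). So they are cut quickly enough to overcome the polynomial growth.

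\subsection{The separator}

Let $\ell:=\lceil240\log n\rceil$, and call a cycle \emph{short} if its length is at most $\ell$. Let $\CC$ be a family of vertex-disjoint short cycles in $G$ with $|\CC|$ maximum. Let $U$ be the set of vertices in no cycle of $\CC$. Then $G[U]$ has no short cycle. Let $T$ be a spanning forest of $G[U]$ given by Lemma~\ref{Forest}, and root each component of $T$.

Orient each cycle of $\CC$ cyclically. The remaining edges form a graph with even degrees, which we give an Eulerian orientation. Now every vertex has two in-edges and two out-edges. An edge of $T$ is \emph{upward} if it points from child to parent, and \emph{downward} otherwise.

Independently, each $v\in U$ \emph{nominates} one of its two out-edges uniformly at random. Say $v$ is \emph{overruled} if it nominates an upward edge and both in-edges of $v$ are nominated by their tails. Each vertex $v$ has one \emph{heavy} out-edge, defined as follows:
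\begin{itemize}
\item if $v\notin U$, then it is the out-edge on the cycle of $\CC$ through $v$;
\item if $v\in U$ is not overruled, then it is the edge nominated by $v$;
\item if $v\in U$ is overruled, then it is the out-edge not nominated by $v$.
\end{itemize}
The other out-edge of $v$ is \emph{light}. Whether an edge is heavy depends only on the nominations at its tail and at the neighbours of its tail, as Lemma~\ref{Moments} requires. The next two lemmas show that overruling makes heavy paths in $U$ die out exponentially, at little cost to the light paths.

\begin{lem}\label{Heavy}
For every vertex $y$ and every $0\leq t\leq\ell$, the expected number of heavy directed paths $v_0\dots v_t$ with $v_t=y$ and $v_0,\dots,v_{t-1}\in U$ is at most $2^{38}(3/4)^t$.
\end{lem}

\begin{proof}
Assume that $t\geq1$. Consider any directed path $Q=v_0\dots v_t$ with $v_t=y$ and $v_0,\dots,v_{t-1}\in U$. Let $e_i$ be its edge entering $v_i$. Give an index $i\in\{1,\dots,t-1\}$ type $\uparrow$ if $e_i$ and $e_{i+1}$ are both upward, type $\downarrow$ if they are both downward, and type $*$ otherwise.

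By Lemma~\ref{Forest}, $Q$ has $z\leq t/60+2$ edges outside $T$, where we allow for $e_t$. Each of them accounts for at most two indices of type $*$. A downward edge is never followed by an upward edge, so each maximal subpath of $Q$ in $T$ has at most one internal index of type $*$. Hence at most $3z+1\leq t/20+7=:J$ indices have type $*$.

Let $q(v)$ be the number of in-edges of $v$ whose tail is in $U$. Suppose that $Q$ is heavy.
\begin{itemize}
\item Let $i$ have type $\downarrow$. Then $v_i$ has no upward out-edge and cannot be overruled. So $v_i$ nominates $e_{i+1}$.
\item Let $i$ have type $\uparrow$. A heavy upward edge is nominated, and its tail is not overruled. So $e_i$ and $e_{i+1}$ are nominated, and the other in-edge of $v_i$ is not. If $q(v_i)=2$, then this prescribes the nomination of the tail $w_i\in U$ of that in-edge.
\end{itemize}
The vertices $w_i$ are distinct from each other and from $v_0,\dots,v_{t-1}$, since $G[U]$ has no short cycle. Therefore
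\[\Pr(Q\text{ is heavy})\leq\prod_{i\text{ of type }\downarrow}\frac12\;\prod_{i\text{ of type }\uparrow}\frac1{2q(v_i)}.\]

Fix a sequence of types with $j$ stars, and build $Q$ backwards from $y$. There are at most two choices for $e_t$. Given $v_i$, the number of choices for $e_i$ is at most $1$, $q(v_i)$ or $2$, according as $i$ has type $\downarrow$, $\uparrow$ or $*$. So the paths with these types contribute at most $2\cdot2^j\cdot2^{-(t-1-j)}=4^{j+1}2^{-t}$ to the expectation. Types $\uparrow$ and $\downarrow$ are never consecutive, so at most $\binom tj2^{j+1}$ sequences have $j$ stars. The expectation is thus at most
\[8\cdot2^{-t}\sum_{j\leq J}\binom tj8^j\leq8\cdot2^{-t}\cdot32^J\Bigl(\frac54\Bigr)^t=2^{38}\Bigl(\frac58\cdot2^{1/4}\Bigr)^t\leq2^{38}\Bigl(\frac34\Bigr)^t.\qedhere\]
\end{proof}

\begin{lem}\label{Light}
For every vertex $y$ and every $t\geq0$, the expected number of light directed paths of length $t$ ending at $y$ is at most $2(t+1)$.
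\end{lem}

\begin{proof}
Let $G'$ be obtained from $G$ by deleting the edges of the cycles in $\CC$. All light edges are in $G'$. For a directed path $Q=v_0\dots v_t$ in $G'$ with $v_t=y$, let $u(Q)$ be the number of $v_1,\dots,v_t$ that are in $U$. In $G'$, vertices in $U$ have in-degree $2$ and all others have in-degree $1$. So $2^{-u(Q)}$ is the probability that a backward random walk from $y$ traces $Q$. Hence $\sum_Q2^{-u(Q)}\leq1$.

Suppose that $Q$ is light and that $v_i$ is overruled, where $1\leq i\leq t-1$. The edge of $Q$ entering $v_i$ is nominated and light, so $v_{i-1}$ is overruled too. Thus the overruled vertices among $v_0,\dots,v_{t-1}$ form an initial segment, for which there are $t+1$ possibilities. Given this segment, the nomination of every vertex in $U\cap\{v_0,\dots,v_{t-1}\}$ is determined. There are at least $u(Q)-1$ such vertices, so $\Pr(Q\text{ is light})\leq2(t+1)2^{-u(Q)}$. Sum over $Q$.
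\end{proof}

For $C\in\CC$, the \emph{part} of $C$ is the set of vertices from which a heavy directed path, possibly of length $0$, leads to $C$. Distinct parts are disjoint. Each part $P$ is connected and spans exactly $|P|$ heavy edges. Define
\[\alpha:=72\cdot49\cdot2^{38},\qquad\beta:=72\cdot30\cdot5,\qquad m:=\alpha\ell.\]

\begin{lem}\label{Partition}
For some outcome of the nominations, the following hold.
\begin{enumerate}
\item[(i)] The parts partition $V(G)$, and each has at most $m$ vertices.
\item[(ii)] For each part $P$ and each integer $d\geq1$, at most $\beta d^3m$ vertices have a light directed path of length at most $d$ to $P$.
\end{enumerate}
\end{lem}

\begin{proof}
First declare an edge open if it is heavy and its tail is in $U$. By Lemma~\ref{Heavy}, the probability that an open directed path of length $\ell$ exists is at most $2^{38}n(3/4)^\ell=o(1)$. Suppose that none exists. There is also no open directed cycle, since such a cycle would lie in $G[U]$ and so have length greater than $\ell$. Thus every vertex reaches a cycle of $\CC$ by an open path of length less than $\ell$.

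Since $3/4\leq e^{-2/7}$, for each $C\in\CC$ we may apply Lemma~\ref{Moments} with $a=2^{38}$, $r=7$, $d=k=\ell$ and $B=V(C)$. The total failure probability is at most $n2^{-\ell}=o(1)$. So (i) holds with probability $1-o(1)$.

Now declare the light edges open. For $1\leq d\leq n$ and $t\leq d$, we have $2(t+1)\leq4d\leq30de^{-2t/d}$. By Lemma~\ref{Light}, we may apply Lemma~\ref{Moments} with $a=30d$, $r=d$ and $k=5m$ to each connected set $B$ of at most $m$ vertices. With probability at least $1-2^{-5m}$, at most $\beta d^3m$ vertices have a light directed path of length at most $d$ to $B$.

Each such $B$ is the vertex set of a walk of length less than $2m$, so there are at most $n4^{2m}$ choices for $B$. The total failure probability over all $B$ and $d\leq n$ is at most $n^22^{-m}=o(1)$. If (i) holds, then every part is one of these sets $B$. This gives (ii) for $d\leq n$, and hence for all $d$.
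\end{proof}

From now on, fix such an outcome. A \emph{light path} means a light directed path.

\subsection{Light paths meet many parts}

The choice of $\CC$ has the following consequence.
\begin{equation}\label{Exchange}
\text{A subgraph meeting $j$ parts has at most $j$ vertex-disjoint short cycles.}
\end{equation}
Indeed, we could otherwise enlarge $\CC$ by exchanging the $j$ cycles of these parts for the cycles in the subgraph.

\begin{lem}\label{Sparse}
There is a constant $\gamma$ such that the union of any $h$ parts spans at most $\gamma h^{3/2}$ light edges.
\end{lem}

\begin{proof}
Let $F$ be the subgraph induced by $h\geq1$ parts, and let $s$ be its number of light edges. Then $|E(F)|-|V(F)|=s$. If $s\geq s_0$, then $F$ has at least $s^{2/3}$ vertex-disjoint cycles by Lemma~\ref{Cycles}. At most $hm/\ell=\alpha h$ of them are not short, and at most $h$ are short by~\eqref{Exchange}. So $\gamma:=\max\{s_0,(\alpha+1)^{3/2}\}$ works.
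\end{proof}

Lemma~\ref{Sparse} shows that a single long light path meets many parts. To obtain concentration, we also need most light paths to meet many parts outside any given small set of parts. Fix a constant integer $t_0$ such that for all $t\geq t_0$,
\begin{equation}\label{tzero}
\frac{t-3}2\geq s_0\qquad\text{and}\qquad\Bigl(\frac{t-3}2\Bigr)^{2/3}-2\alpha\sqrt t\geq\sqrt t+1.
\end{equation}

\begin{lem}\label{Spread}
Let $t_0\leq t\leq\sqrt{\log m}$, and let $\HH$ be a set of at most $\log^2m$ parts. Then at most $\sqrt m$ light paths on $t$ vertices meet at most $\sqrt t$ parts outside $\HH$.
\end{lem}

\begin{proof}
Suppose that there are more than $\sqrt m$ such paths. A light path on $t$ vertices is determined by its first vertex, and each vertex has at most two in-edges. So each vertex lies on fewer than $2^t$ of the paths. We can therefore choose at least $\sqrt m/(t2^t)=m^{1/2-o(1)}$ of them that are pairwise vertex-disjoint.

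Associate with each chosen path the set of parts that it meets, padded to size $t+1$ with new elements that belong to no other set. Let $r:=\lceil\log^4m\rceil$. Since $t\leq\sqrt{\log m}$, we have $(t+1)!\,r^{t+1}=m^{o(1)}$. By Lemma~\ref{Sunflower}, some $r$ of these sets form a sunflower. Let $\HH'$ be the union of $\HH$ and the kernel, and let $W$ be the union of the parts in $\HH'$. Then $|\HH'|\leq2\log^2m$.

By Lemma~\ref{Sparse}, only $O(\log^3m)$ of the $r$ corresponding paths have an edge with both ends in $W$. So we can choose $p>|\HH'|$ of these paths, say $Q_1,\dots,Q_p$, with no such edge.

Let $F_i$ be the union of $Q_i$ with the vertices and heavy edges of all parts outside $\HH'$ that meet $Q_i$. There are at most $\sqrt t$ such parts, and by the sunflower property none of them meets another path $Q_j$. Thus $F_1,\dots,F_p$ are vertex-disjoint. At most $(t+1)/2$ vertices of $Q_i$ are in $W$, so
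\[|E(F_i)|-|V(F_i)|\geq(t-1)-\frac{t+1}2=\frac{t-3}2.\]
Also $|V(F_i)|\leq\sqrt t\,m+t\leq2\alpha\sqrt t\,\ell$. By Lemma~\ref{Cycles} and~\eqref{tzero}, each $F_i$ has at least $\sqrt t+1$ vertex-disjoint short cycles. Hence $F_1\cup\dots\cup F_p$ has at least $p\sqrt t+p$ vertex-disjoint short cycles, while it meets at most $p\sqrt t+|\HH'|$ parts. This contradicts~\eqref{Exchange}.
\end{proof}

\subsection{Colouring the parts}

Let $H$ be the simple graph obtained by contracting each part to a vertex. Apart from parallel edges, $G$ is contained in the strong product $H\boxtimes K_m$. We now lift a colouring of $H$ along the projection. Given a $2$-colouring $\chi$ of the parts, write $\chi(v)$ for the colour of the part containing $v$. A set of vertices is \emph{uniform} if $\chi$ is constant on it.

Let $\phi(v)$ be the head of the light out-edge of $v$. For a part $P$, let $L_d(P)$ be the set of vertices $v$ for which $d$ is the least non-negative integer with $\phi^d(v)\in P$. For $v\in L_d(P)$, the vertices $v,\phi(v),\dots,\phi^d(v)$ are distinct. By Lemma~\ref{Partition}(ii), for $d\geq1$,
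\begin{equation}\label{Growth}
|L_0(P)\cup\dots\cup L_d(P)|\leq\beta d^3m.
\end{equation}
For $d\geq1$, let $X_d(P)$ be the number of $v\in L_d(P)$ for which $\{v,\phi(v),\dots,\phi^{d-1}(v)\}$ is uniform.

\begin{lem}\label{Colour}
For some $2$-colouring $\chi$ of the parts, $\sum_{d\geq1}X_d(P)=O(m)$ for every part $P$.
\end{lem}

\begin{proof}
Colour the parts independently and uniformly at random. Let $d^*:=\lceil\log^2m\rceil$. For $t_0\leq d<d^*$, define
\[t(d):=\min\{d,\lfloor\sqrt{\log m}\rfloor\}\qquad\text{and}\qquad\mu_d:=\sqrt m+2\beta d^3m\,2^{-\sqrt{t(d)}}.\]
Let $E_P$ be the event that $X_{d^*}(P)>0$, or that $X_d(P)\geq2\mu_d$ for some $t_0\leq d<d^*$. We show that $\Pr(E_P)\leq m^{-4}$.

By Lemma~\ref{Sparse}, a light path on $d^*$ vertices meets $\Omega(\log^{4/3}m)$ parts. So by~\eqref{Growth},
\[\Pr(X_{d^*}(P)>0)\leq\beta(d^*)^3m\,2^{-\Omega(\log^{4/3}m)}\leq m^{-5}.\]

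Now fix $d$ with $t_0\leq d<d^*$. Let $t:=t(d)$ and $k:=\lceil5\log m\rceil$. For $v\in L_d(P)$, let $Q_v$ be the light path on $t$ vertices that starts at $v$. Let $Y$ be the number of these paths that are uniform, so $X_d(P)\leq Y$.

Consider any $v_1,\dots,v_{i-1}\in L_d(P)$ with $i\leq k$. Let $\HH$ be the set of parts that meet $Q_{v_1}\cup\dots\cup Q_{v_{i-1}}$, so $|\HH|\leq kt\leq\log^2m$. Condition on any colouring of $\HH$. A path that meets more than $\sqrt t$ parts outside $\HH$ is uniform with conditional probability at most $2^{1-\sqrt t}$. By Lemma~\ref{Spread}, all but at most $\sqrt m$ of the paths $Q_v$ are of this kind. So by~\eqref{Growth}, the conditional expectation of $Y$ is at most $\mu_d$.

Expand $Y^k$ as a sum over $k$-tuples $(v_1,\dots,v_k)$, and apply this bound for $i=k,\dots,1$ in turn. We obtain $\mathbb{E}Y^k\leq\mu_d^k$. Hence $\Pr(X_d(P)\geq2\mu_d)\leq2^{-k}\leq m^{-5}$. Summing over $d$ gives $\Pr(E_P)\leq m^{-4}$.

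The event $E_P$ is determined by the colours of the parts that meet $L_0(P)\cup\dots\cup L_{d^*}(P)$. By~\eqref{Growth}, there are at most $\beta(d^*)^3m$ such parts. Conversely, if a part $P'$ is one of them, then $P$ contains $\phi^j(v)$ for some $v\in P'$ and $0\leq j\leq d^*$. So each part is used by at most $(d^*+1)m$ events. Thus each event shares variables with at most $m^3$ others. By Lemma~\ref{LLL}, there is a colouring $\chi$ for which no event $E_P$ occurs.

If $d\geq1$ and $v$ is counted by $X_{d+1}(P)$, then $\phi(v)$ is counted by $X_d(P)$. So $X_d(P)=0$ for all $d\geq d^*$. Using~\eqref{Growth} for $d<t_0$, we obtain
\[\sum_{d\geq1}X_d(P)\leq\beta t_0^3m+2d^*\sqrt m+4\beta m\Bigl(\sum_{d\geq1}d^32^{-\sqrt d}+(d^*)^4\,2^{-\sqrt{\lfloor\sqrt{\log m}\rfloor}}\Bigr).\]
The series converges and the last term in the brackets tends to $0$, so the right-hand side is $O(m)$.
\end{proof}

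\begin{proof}[Proof of Theorem~\ref{Regular}]
Take $\chi$ from Lemma~\ref{Colour}. For each vertex $v$, give its heavy out-edge the colour $\chi(v)$, and give its light out-edge the other colour. Every vertex has exactly one out-edge of each colour. So a monochromatic component $K$, say of colour $i$, contains a unique directed cycle, and every vertex of $K$ reaches this cycle by following edges of colour $i$.

If some $v\in V(K)$ has $\chi(v)=i$, then the walk of colour $i$ from $v$ uses only heavy edges. So the cycle of $K$ lies in the part $P$ containing $v$, and no other part of colour $i$ meets $K$. If there is no such vertex, then let $P$ be any part that meets the cycle of $K$.

In both cases, every $v\in V(K)\setminus P$ has $\chi(v)\neq i$, so its out-edge of colour $i$ is light. Moreover, the walk of colour $i$ from $v$ reaches $P$. Thus $v$ is counted by $X_d(P)$ for some $d\geq1$. Therefore
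\[|V(K)|\leq|P|+\sum_{d\geq1}X_d(P)=O(m)=O(\log n).\qedhere\]
\end{proof}

\section{Arbitrary number of colours}\label{Arbitrary}

\subsection{The upper bound}

We colour $2$-factors in pairs. When $c$ is odd, the remaining $2$-factor is broken up with an independent transversal, a device used in~\cite{ADOV,HST}.

\begin{proof}[Proof of the upper bound in Theorem~\ref{Many}]
By the doubling construction in Section~\ref{TwoColours}, we may assume that $G$ is $2c$-regular. By Petersen's Theorem~\cite{Petersen}, $E(G)$ can be partitioned into $c$ $2$-factors. Form $\lfloor c/2\rfloor$ pairs of them, and apply Theorem~\ref{Regular} to each pair with its own two colours. The clustering is at most $k:=\lceil\kappa\log n\rceil$. If $c$ is even, then we are done.

Otherwise, one $2$-factor $F$ remains. Give its edges the unused colour $c$. In each cycle of $F$ of length at least $8k$, choose consecutive edge-disjoint arcs of $8k$ edges, leaving fewer than $8k$ edges uncovered. Say two edges of $F$ \emph{conflict} if some component of colour $1$ contains an end of each. Each edge conflicts with at most $4k$ others. By Lemma~\ref{Transversal}, we can choose one edge from each arc so that no two chosen edges conflict.

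Recolour the chosen edges with colour $1$. Each old component of colour $1$ meets at most one chosen edge, so the new components of colour $1$ have at most $2k$ vertices. The components of colour $c$ have at most $24k$ vertices.
\end{proof}

\subsection{The lower bound}

For completeness, we include the argument of~\cite{ADOV}. It gives the lower bounds in Theorems~\ref{Two}, \ref{Many} and~\ref{Line}.

\begin{lem}\label{Lower}
For fixed $c\geq2$, there are infinitely many simple $2c$-regular graphs $G$ such that every $c$-edge-colouring of $G$ has a monochromatic cycle of length $\Omega(\log|V(G)|)$.
\end{lem}

\begin{proof}
Erd\H{o}s and Sachs~\cite{ES} proved that for each $g\geq3$ there is a simple $2c$-regular graph with girth at least $g$ and with $n\leq4(2c)^g$ vertices. It has $cn$ edges. So some colour is used on at least $n$ edges, and these edges contain a cycle.
\end{proof}

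\section{Graphs of maximum degree 6}\label{Six}

We finish by reducing Theorem~\ref{Line} to Theorem~\ref{Two}.

\begin{proof}[Proof of Theorem~\ref{Line}]
The lower bound follows from Lemma~\ref{Lower} with $c=2$. For the upper bound, let $G$ be a simple graph with $n$ edges and no isolated vertex, whose line graph has maximum degree at most $6$. Then $\deg(u)+\deg(v)\leq8$ for every edge $uv$. Since $G$ has bounded degree, it suffices to find a $2$-edge-colouring of $G$ with clustering $O(\log n)$.

Call a vertex \emph{big} if its degree is at least $5$. Every neighbour of a big vertex has degree at most $3$. Call a vertex \emph{private} if it has degree $3$ and exactly one big neighbour. For each big vertex $u$ we choose a set $S_u$ of $\deg(u)-4$ neighbours of $u$, so that these sets are pairwise disjoint.

First consider the big vertices with at least three private neighbours. They have degree $5$, and their sets of private neighbours are disjoint. The private vertices induce a subgraph with maximum degree at most $2$. By Lemma~\ref{Transversal}, we can choose one private neighbour for each of these big vertices, so that the chosen vertices induce components with at most two vertices.

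For every other big vertex $u$, the sum of $1/\deg(v)$ over its non-private neighbours $v$ is at least $\deg(u)-4$. Indeed, this sum is at least $1$, $3$ or $7$ when $\deg(u)$ is $5$, $6$ or $7$ respectively. By Hall's Theorem, we can choose disjoint sets $S_u$ of non-private neighbours for these vertices.

Let $S:=\bigcup_uS_u$. A non-private vertex in $S$ has at most one neighbour that is not big. So every component of $G[S]$ is a path with at most four vertices.

Obtain $G'$ from $G$ by deleting the edge $uv$ for each big $u$ and each $v\in S_u$. Then $G'$ has maximum degree at most $4$, and each vertex of $S$ has degree at most $2$ in $G'$. Suppress the vertices of $S$ that have degree $2$ in $G'$. Each resulting edge or loop represents at most five edges of $G'$. Colour the non-loop edges by Theorem~\ref{Two}, colour the loops arbitrarily, and transfer the colours back to $G'$. The clustering is $O(\log n)$, and each vertex of $S$ sees at most one colour.

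Finally, restore each deleted edge $uv$ with $v\in S_u$, giving it a colour that $v$ does not see. This attaches $v$ as a leaf to a monochromatic component at $u$. Each big vertex gains at most three leaves, so the clustering grows by a factor of at most $4$.
\end{proof}

Theorem~\ref{Line} does not extend to all graphs with maximum degree $6$. By the Hex Lemma, every vertex $2$-colouring of an $n$-vertex triangulated square grid has clustering $\Omega(\sqrt n)$; see~\cite{LMST}. Conjecture~\ref{Conj} says that these grids are the worst case. As far as we know, even an $o(n)$ upper bound remains open.

\end{document}
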